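\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{setup}[thm]{Setup}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\len}{len}
\newcommand{\Br}{\mathsf{Br}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
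\newcommand{\cV}{\mathcal{V}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}

\begin{document}

\title[Negative Extensions and t-Structures]{Negative Extensions and t-Structures in Two-Calabi--Yau Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the objects with no negative self-extensions in any $2$-Calabi--Yau category that has a heart of finite length, with no restriction on the underlying graph. After a sequence of spherical twists, they are exactly the complexes whose cohomology modules are orthogonal when two or more degrees apart, and admit no maps from one degree to the degree below. This extends a theorem of Hara and Wemyss from ADE graphs to all graphs, and it is a case of a statement valid for every object of the category. We then prove that, for a connected wild graph, every bounded t-structure is obtained from the standard one by spherical twists, a shift, and at most two tilts. Examples show that neither occurrence of the number two can be lowered.
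\end{abstract}

\maketitle

\section{Introduction}

An object in the heart of a t-structure has no negative self-extensions. Hara and Wemyss \cite{HW} discovered that a strong converse holds in the null category of a crepant resolution of a Kleinian singularity, or of a $3$-fold flop: any object with no negative self-extensions can be moved into a standard heart by mutation functors, and so can the whole heart of any bounded t-structure.

Their categories are governed by finite root systems, and the proof selects a maximal element of a finite poset. When the root system is infinite the poset is infinite, and both conclusions are false. The purpose of this paper is to find the statements that replace them in dimension two, for every graph in the case of objects, and for every connected wild graph in the case of t-structures.

\subsection{Motivation and Setting}
We work throughout in the following situation.

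\begin{setup}\label{setup}
$\cC$ is a $\bC$-linear triangulated category with a DG enhancement, with finite dimensional Hom spaces, and with natural isomorphisms $\Hom(x,y[2])\cong\Hom(y,x)^*$. It has a bounded t-structure whose heart $\cA$ is of finite length, with finitely many simples $S_i$, $i\in I$, and each $\Hom(S_i,S_i[1])$ has even dimension.
\end{setup}

We call $\cA$ the \emph{standard heart}, call its objects \emph{modules}, and write $\HH^k$ for its cohomology functors. The graph $\Gamma$ has vertex set $I$, with $\dim\Ext^1(S_i,S_j)$ edges between $i\neq j$ and $\frac12\dim\Ext^1(S_i,S_i)$ loops at $i$. If there is no loop at $i$ then $S_i$ is spherical, and the twists in these simples generate a group $\Br$ of autoequivalences. The main examples are as follows.
\begin{enumerate}
\item (Dynkin) For the minimal resolution $f\colon Z\to\bC^2/G$ of a Kleinian singularity, the category $\{x\in\mathrm{D^b}(\operatorname{coh}Z)\mid \mathbf{R}f_*x=0\}$. This is the first of the three settings of \cite{HW}.
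\item (Extended Dynkin) For the same $f$, the category of all complexes supported on the exceptional fibre, with the heart of perverse sheaves \cite{VdB}.
\item (Arbitrary) For any finite quiver, the category generated by the vertex simples over its derived preprojective algebra \cite{Ke}. Here $\cA$ is the category of finite dimensional nilpotent modules over the preprojective algebra, and every finite graph occurs.
\end{enumerate}

The difficulty is already visible in (2). If $p\neq q$ are points of the fibre, then $\mathcal{O}_p\oplus\mathcal{O}_q[1]$ has no negative self-extensions, but its class in K-theory is zero, so no autoequivalence takes it to a module. When the fibre is a single curve, Shimpi \cite{S2} has classified the objects with no negative self-extensions, using his description of torsion pairs \cite{S1}. His theorem allows singular surfaces and $3$-folds, and among minimal resolutions it covers type $A_1$. Spherical objects were treated earlier in \cite{IU,BDL,KS}, and \cite{HW2} surveys the subject. For wild graphs there is no list of torsion pairs to work from, so a different method is needed.

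\subsection{Main Results}
Call $x$ and $y$ \emph{orthogonal}, written $x\perp y$, if $\Hom(x,y[p])=0$ for all $p\in\bZ$. This relation is symmetric. Write $\Hom^{<0}(x,y)=0$ if the vanishing holds for all $p<0$.

\begin{thm}[\ref{thm:main}]\label{intro:main}
Let $\Gamma$ be arbitrary and $x\in\cC$. Then $\Hom^{<0}(x,x)=0$ if and only if there is $\beta\in\Br$ for which the modules $M^k=\HH^k(\beta x)$ satisfy
\begin{enumerate}
\item $M^k\perp M^l$ whenever $|k-l|\geq 2$, and
\item $\Hom(M^k,M^{k-1})=0$ for all $k$.
\end{enumerate}
\end{thm}

Conditions (1) and (2) say precisely that the split complex $\bigoplus M^k[-k]$ has no negative self-extensions. In general the negative Ext groups of a complex can vanish through cancellation in a spectral sequence. The theorem says that after a change of heart by $\Br$, no cancellation is needed. It reduces the description of these objects to a question about modules.

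The second main result concerns all bounded t-structures, with no finiteness condition on the heart. A connected graph is \emph{wild} if it is neither Dynkin nor extended Dynkin.

\begin{thm}[\ref{thm:hearts}]\label{intro:hearts}
Let $\Gamma$ be connected and wild, and let $\cH$ be the heart of a bounded t-structure on $\cC$. Up to $\Br$ and a shift, all objects of $\cH$ have cohomology in degrees $-1,0,1$, and $\cH$ is obtained from $\cA$ by at most two Happel--Reiten--Smal\o\ tilts.
\end{thm}

The bound does not depend on $\Gamma$. We show in \S\ref{sec:examples} that both theorems are sharp: consecutive cohomology modules cannot always be made orthogonal, and one tilt does not always suffice.

\subsection{Corollaries}
We prove \ref{intro:main} for a pair of objects, and this removes the hypothesis on $x$ altogether. For any $0\neq x\in\cC$ set
\[
n(x)=\max\{n\mid \Hom(x,x[-n])\neq0\},\qquad
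r(x)=\min_{\beta\in\Br}\ \max\{k-l\mid \HH^k(\beta x)\not\perp\HH^l(\beta x)\}.
\]

\begin{cor}[\ref{cor:all}]
Every nonzero $x\in\cC$ satisfies $n(x)\leq r(x)\leq n(x)+1$.
\end{cor}

In example (2), Theorem \ref{intro:main} describes the complexes with no negative self-extensions on the exceptional fibre of any ADE minimal resolution, in terms of their perverse cohomology. For many wild graphs, such extended Dynkin examples are the only indecomposable ones that can be long.

\begin{cor}[\ref{cor:lorentz}]
Suppose that any two disjoint non-Dynkin subgraphs of $\Gamma$ are joined by an edge, as happens when the Euler form is Lorentzian. If $x$ is indecomposable and $\Hom^{<0}(x,x)=0$, then up to $\Br$ either $x$ lies in three consecutive degrees, or $x$ is supported on an extended Dynkin subgraph.
\end{cor}

\subsection{The Method}
From \cite{HW} we take the idea of shortening a complex by twisting in the socle of its lowest cohomology. This process terminates only inside a Dynkin subgraph $T$. We therefore minimise, over braids and Dynkin subgraphs together, the dimension vector of the highest cohomology after it has been extended harmonically across $T$. The use of such harmonic extensions as a height function is borrowed from the work \cite{O} on the $K(\pi,1)$ conjecture, although no result from there is needed.

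The main new step is \ref{prop:key}. At a minimum, the highest cohomology is a direct summand of a module which pairs non-positively with every simple, and which inherits its vanishing of $\Ext^1$ against lower cohomology. For such a module, vanishing of $\Ext^1$ forces orthogonality. The argument uses the $2$-Calabi--Yau property throughout, and we make no claims about the singular surfaces and $3$-folds that are also treated in \cite{HW}.

\subsection*{Conventions}
As in \cite{HW}, $x\in[a,b]$ means that $\HH^kx=0$ unless $a\leq k\leq b$. The aisles of the standard t-structure are $\cC^{\leq k}$ and $\cC^{\geq k}$, its truncations are $\tau_{\leq k}$ and $\tau_{\geq k}$, and $\Ext^p(M,N)$ means $\Hom_\cC(M,N[p])$. To \emph{apply} $\beta\in\Br$ is to replace all objects under discussion by their images, keeping their names; the heart $\cA$ and the $S_i$ stay fixed. The category $\cC^{\mathrm{op}}$ again satisfies \ref{setup}, so every statement has a dual.

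\section{Preliminaries}

\subsection{The Graph and its Form}
The classes $\alpha_i=[S_i]$ identify $\mathrm{K}_0(\cC)$ with $\bZ^I$, and we often write an object in place of its class. The Euler form $(x,y)=\sum(-1)^p\dim\Hom(x,y[p])$ is symmetric. For $M,N$ in any heart, $\Ext^p(M,N)=0$ unless $0\leq p\leq2$, and we have Crawley-Boevey's formula \cite{CB}
\begin{equation}\label{eq:CB}
(M,N)=\dim\Hom(M,N)+\dim\Hom(N,M)-\dim\Ext^1(M,N).
\end{equation}
In particular $(\alpha_i,\alpha_j)\leq0$ unless $i=j$ is a vertex with no loop. A vector or module $v$ is \emph{antidominant} if $(v,\alpha_i)\leq0$ for all $i\in I$. The \emph{support} of a module is the set of $i$ such that $S_i$ is a composition factor. The following is immediate from \eqref{eq:CB}.

\begin{lem}\label{lem:orth}
Let $M,N$ be modules with $\Ext^1(M,N)=0$ and $(M,\alpha_i)\leq0$ for all $i\in\supp N$. Then $M\perp N$, and $(M,\alpha_i)=0$ for all $i\in\supp N$.
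\end{lem}

We identify subsets of $I$ with full subgraphs, and write $\partial K$ for the set of vertices outside $K$ with a neighbour in $K$. A subset $T$ is \emph{Dynkin} if the form is positive definite on $\bR^T$. Then $T$ is a disjoint union of ADE graphs, possibly empty, and its inverse Cartan matrix has non-negative entries. A connected subset is \emph{extended Dynkin} if the form on it is positive semidefinite but not definite. Its radical is then spanned by a vector with positive coordinates.

\begin{lem}\label{lem:vinberg}
Let $K\subseteq I$ be connected, and let $v\in\bR^I_{\geq0}$ satisfy $(v,\alpha_i)\geq0$ for all $i\in K$.
\begin{enumerate}
\item If one of these inequalities is strict, or if $v$ is nonzero somewhere on $\partial K$, then $K$ is Dynkin.
\item If $K$ is wild, then $v$ vanishes on $K$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $w$ be the restriction of $v$ to $K$. For $i\in K$ we have $(w,\alpha_i)\geq(v,\alpha_i)\geq0$, and the first inequality is strict if $v$ is nonzero at a neighbour of $i$ outside $K$. By Vinberg's trichotomy \cite[Theorem 4.3, Lemma 4.5]{Kac}, a vector $w\geq0$ with all $(w,\alpha_i)\geq0$ is zero if $K$ is wild, and has all $(w,\alpha_i)=0$ if $K$ is extended Dynkin.
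\end{proof}

\subsection{Cohomology of Complexes}
Part (1) below is usually read off from a spectral sequence, as in \cite{IU}.

\begin{lem}\label{lem:coh}
Let $x,y\in\cC$.
\begin{enumerate}
\item If $\Hom(x,y[l-k+1])=0$, then $\Ext^1(\HH^kx,\HH^ly)=0$.
\item Suppose that $x\in\cC^{\leq0}$ and $\Hom(x,y[l])=0$. If $L$ is a module with $\Hom(\HH^{l-1}y,L)=0$, then every composite $\HH^0x\to L\to\HH^ly$ is zero.
\item Suppose that $x\in\cC^{\leq k}$, that $\Hom^{<0}(x,y)=0$, and that $\HH^kx\perp\HH^ly$ for all $l\leq k-2$. Then $\Hom(\HH^kx,\HH^{k-1}y)=0$ and $\Hom^{<0}(\tau_{<k}x,y)=0$.
\item If $\HH^kx\perp\HH^ly$ whenever $k-l\geq2$, and $\Hom(\HH^kx,\HH^{k-1}y)=0$ for all $k$, then $\Hom^{<0}(x,y)=0$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Shift so that $k=l=0$, and consider the natural maps
\[
\Hom(\tau_{\geq0}x,(\tau_{\leq0}y)[1])\to\Ext^1(\HH^0x,\HH^0y)\to\Hom(\tau_{\leq0}x,(\tau_{\geq0}y)[1]).
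\]
The first is surjective because modules have no Ext groups of degree at least three, and the second is injective because they have none of negative degree. The composite factors through $\Hom(x,y[1])=0$.

(2) The obstruction to lifting $L\to\HH^ly$ to a map $L\to(\tau_{\leq l}y)[l]$ lies in $\Hom(L,(\tau_{<l}y)[l+1])$. This vanishes since $\Ext^2(L,\HH^{l-1}y)\cong\Hom(\HH^{l-1}y,L)^*=0$. So the given composite is induced by a morphism $x\to\HH^0x\to L\to y[l]$, which is zero.

(3) The first claim is (2) for $x[k]$, with $L=\HH^kx$. For the second, let $g\colon\tau_{<k}x\to y[p]$ with $p<0$. Then $g$ factors through $\tau_{<k}(y[p])$, whose cohomology modules are among the $\HH^ly$ with $l\leq k-2$. Hence the composite $(\HH^kx)[-k-1]\to\tau_{<k}x\to y[p]$ vanishes. Thus $g$ extends to $x$, and so $g=0$.

(4) The hypotheses give $\Ext^{p+k-l}(\HH^kx,\HH^ly)=0$ for all $k,l$ and all $p<0$. Now filter $x$ and $y$ by their cohomology.
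\end{proof}

\subsection{Twist Functors}\label{sec:twists}
Let $i$ be a vertex with no loop. The twist $\Phi_i$ of \cite{ST} and its inverse fit into triangles
\[
\Hom^\bullet(S_i,x)\otimes S_i\to x\to\Phi_ix,\qquad \Phi_i^{-1}x\to x\to\Hom^\bullet(x,S_i)^*\otimes S_i.
\]
Both act on $\bZ^I$ by the reflection $s_iv=v-(v,\alpha_i)\alpha_i$. Further $\Phi_iS_i\cong S_i[-1]$, and twists at non-adjacent vertices commute. We say that $S_i$ is in the \emph{socle} of a module $M$ if $\Hom(S_i,M)\neq0$, and in its \emph{top} if $\Hom(M,S_i)\neq0$. Taking cohomology of the triangles gives the following.
\begin{enumerate}
\item[(T1)] The maps $\HH^kx\to\HH^k(\Phi_ix)$ and $\HH^k(\Phi_i^{-1}x)\to\HH^kx$ have kernel and cokernel that are sums of copies of $S_i$.
\item[(T2)] If $M$ is a module, then $\Phi_iM\in[0,1]$ with $\HH^1(\Phi_iM)\cong\Hom(M,S_i)^*\otimes S_i$, and $\Phi_i^{-1}M\in[-1,0]$ with $\HH^{-1}(\Phi_i^{-1}M)\cong\Hom(S_i,M)\otimes S_i$.
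\item[(T3)] $\Phi_i$ preserves $\cC^{\geq0}$, and it keeps $x\in\cC^{\leq0}$ in $\cC^{\leq0}$ if $S_i$ is not in the top of $\HH^0x$. Dually $\Phi_i^{-1}$ preserves $\cC^{\leq0}$, and it keeps $x\in\cC^{\geq0}$ in $\cC^{\geq0}$ if $S_i$ is not in the socle of $\HH^0x$.
\end{enumerate}
For $J\subseteq I$, let $\Br_J$ be generated by the twists at the loop-free vertices of $J$. By (T1), elements of $\Br_J$ do not change the multiplicity of $S_j$ in $\HH^kx$ when $j\notin J$. We use this repeatedly.

\section{Classification of Objects}

\subsection{Bounds}
Let $T\subseteq I$ be Dynkin. A \emph{$T$-module} is a module supported on $T$, and a module is \emph{$T$-free} if it has no nonzero $T$-submodule. For a linear function $\theta\colon\bR^T\to\bR$ and a module $M$, set
\[
\mu_\theta(M)=\max\{\theta(X)\mid X\subseteq M\text{ is a $T$-submodule}\}\geq0.
\]
If $i\in T$ and $\theta(\alpha_i)>0$, call the passage from $\theta$ to $\theta s_i$ a \emph{descent}. It lowers by one the number of positive roots of $T$ on which the function is positive, so every sequence of descents is finite.

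\begin{lem}\label{lem:theta}
Let $i\in T$ with $\theta(\alpha_i)>0$, and let $v\in\cC^{\geq0}$.
\begin{enumerate}
\item If $\theta$ is positive on all nonzero $T$-submodules of $\HH^0v$, then $\theta s_i$ is positive on all nonzero $T$-submodules of $\HH^0(\Phi_iv)$.
\item If $S_i$ is not in the socle of $\HH^0v$, then $\mu_{\theta s_i}(\HH^0(\Phi_i^{-1}v))\leq\mu_\theta(\HH^0v)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $X$ be a nonzero $T$-submodule of $\HH^0(\Phi_iv)$. Since $\Hom(S_i,\Phi_iv)\cong\Hom(S_i[1],v)=0$, the object $X'=\Phi_i^{-1}X$ is a nonzero $T$-module. The cone $q$ of $X\to\Phi_iv$ lies in $\cC^{\geq0}$, so the kernel $\HH^{-1}(\Phi_i^{-1}q)$ of $X'\to\HH^0v$ is a sum of copies of $S_i$. The image is a $T$-submodule of $\HH^0v$. Hence $\theta s_i(X)=\theta(X')>0$.

(2) By (T3), $\Phi_i^{-1}v\in\cC^{\geq0}$. If $X$ is a $T$-submodule of $\HH^0(\Phi_i^{-1}v)$, then the cone of $X\to\Phi_i^{-1}v$ lies in $\cC^{\geq0}$, and it stays there under $\Phi_i$. Thus $\HH^0(\Phi_iX)$ embeds in $\HH^0v$. As $\HH^1(\Phi_iX)$ is a sum of copies of $S_i$, we get $\theta s_i(X)=\theta(\HH^0\Phi_iX)-\theta(\HH^1\Phi_iX)\leq\mu_\theta(\HH^0v)$.
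\end{proof}

\begin{dfn}
A \emph{bound} is a pair of classes of objects $\cU\subseteq\cC^{\leq0}$ and $\cV\subseteq\cC^{\geq0}$ with $\Hom(\cU,\cV)=0$. An element $\beta\in\Br$ is \emph{admissible} if $\beta\cU\subseteq\cC^{\leq0}$ and $\beta\cV\subseteq\cC^{\geq0}$. The class $\cV$ is \emph{$T$-free} if $\HH^0v$ is $T$-free for every $v\in\cV$.
\end{dfn}

For example, if $x\in[a,b]$ with $a<b$ and $\Hom^{<0}(x,x)=0$, then $(\{x[b]\},\{x[a]\})$ is a bound, and $\beta$ is admissible exactly when $\beta x\in[a,b]$.

A \emph{raising} of a class $\cV\subseteq\cC^{\geq0}$ replaces it by $\Phi_i\cV$, where $i\in T$ and $S_i$ is in the socle of $\HH^0v$ for some $v\in\cV$. The next lemma is the inductive step of \cite{HW}, carried out relative to $T$.

\begin{lem}\label{lem:raise}
Let $T$ be Dynkin.
\begin{enumerate}
\item Every sequence of raisings of a class $\cV\subseteq\cC^{\geq0}$ is finite.
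\item For any bound $(\cU,\cV)$ there is an admissible product $\beta$ of functors $\Phi_i$, $i\in T$, such that $\beta\cV$ is $T$-free.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Start with $\theta(\alpha_i)=1$ for all $i\in T$, and replace $\theta$ by $\theta s_i$ when raising at $i$. By \ref{lem:theta}(1), $\theta$ stays positive on the nonzero $T$-submodules of every $\HH^0v$, so each replacement is a descent.

(2) For $u\in\cU$ and $v\in\cV$ we have $\Hom(\HH^0u,\HH^0v)\cong\Hom(u,v)=0$. So a simple in the socle of some $\HH^0v$ is in the top of no $\HH^0u$, and raisings are admissible by (T3). Now use (1).
\end{proof}

\subsection{Antidominant Modules}
In this subsection we fix a bound $(\cU,\cV)$, an object $u\in\cU$, a module $E\in\cU\cup\{0\}$, and a subset $J\subseteq I$ such that $(E,\alpha_j)=0$ for all $j\in J$. Thus $\Br_J$ fixes the class of $E$. Call $\beta$ \emph{$E$-admissible} if it is admissible and $\beta E$ is a module. The element in \ref{lem:raise}(2) is $E$-admissible, by (T3). The module $E$ will later store the cohomology that has already been dealt with.

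\begin{prop}\label{prop:key}
There is a Dynkin subset $T\subseteq J$ and an $E$-admissible $\beta\in\Br_J$ with the following property. Apply any $E$-admissible element of $\Br_T\,\beta$ that makes $\cV$ $T$-free, and put $M=\HH^0u$. Then there is a module $F$ such that
\begin{enumerate}
\item $F$ is a direct sum of quotients of $M$ and of $E$, and $M\oplus E$ is a summand of $F$;
\item $(F,\alpha_j)\leq0$ for all $j\in J$, with equality if $j\in T$;
\item $F\not\perp S_i$ for every $i\in T$;
\item $\Ext^1(F,N)=0$ for every $T$-free module $N$ with $\Ext^1(M\oplus E,N)=0$.
\end{enumerate}
\end{prop}
\begin{proof}
For $T$ Dynkin and $d\in\bR^I$, let $h_T(d)$ be the unique vector in $d+\bR^T$ that is orthogonal to $\bR^T$. It is linear in $d$, and depends only on the coordinates of $d$ outside $T$. Since the inverse Cartan matrix of $T$ is non-negative, for $d\in\bZ^I_{\geq0}$ the coordinates of $h_T(d)$ are non-negative rational numbers, with denominators bounded in terms of $\Gamma$.

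We may therefore choose a Dynkin $T\subseteq J$ and an $E$-admissible $\beta\in\Br_J$ such that the sum of the coordinates of
\[
h=h_T(\HH^0(\beta u))
\]
is minimal and, subject to this, $|T|$ is minimal. Note that $h_T(\HH^0(\gamma u))=h$ for all $\gamma\in\Br_T\,\beta$.

\smallskip
\emph{Step 1: $(h,\alpha_j)\leq0$ for all $j\in J$.} Suppose that $(h,\alpha_j)>0$, so that $j\notin T$. By \ref{lem:vinberg}(1), applied to the component of $j$, the set $T'=T\cup\{j\}$ is Dynkin. Let $\omega\in\bR^{T'}$ satisfy $(\omega,\alpha_i)=\delta_{ij}$ for $i\in T'$. Then $\omega$ is nonzero and non-negative, and $h_{T'}(\HH^0(\beta u))=h-(h,\alpha_j)\omega$. This contradicts minimality.

\smallskip
\emph{Step 2: if $\gamma\in\Br_T\,\beta$ is $E$-admissible and $d=[\HH^0(\gamma u)]$, then $d_i>h_i$ for all $i\in T$.} Indeed, with $T'=T\setminus\{i\}$ we have
\[
h_{T'}(d)=h+(d_i-h_i)\,h_{T'}(\alpha_i).
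\]
Since $h_{T'}(\alpha_i)\geq0$, if $d_i\leq h_i$ then the pair $(T',\gamma)$ contradicts the choice of $(T,\beta)$.

\smallskip
Now apply an element as in the statement, so that $\cV$ is $T$-free, and put $M=\HH^0u$.

\smallskip
\emph{Step 3: every nonzero $\theta\colon\bR^T\to\bR$ has $\mu_\theta(E)>0$ or $\mu_\theta(M)>\theta(M-h)$.} If not, then
\begin{equation}\label{eq:three}
\mu_\theta(E)=0,\qquad \mu_\theta(\HH^0v)=0\ \text{ for all }v\in\cV,\qquad \mu_\theta(M)\leq\theta(M-h).
\end{equation}
Suppose that \eqref{eq:three} holds and that $\theta(\alpha_i)>0$ for some $i\in T$. Then $S_i$ is not in the socle of $E$ or of any $\HH^0v$, so $\Phi_i^{-1}$ is $E$-admissible. We claim that after applying $\Phi_i^{-1}$, the conditions \eqref{eq:three} hold for $\theta s_i$.

The first two follow from \ref{lem:theta}(2). For the third, let $X_0\subseteq M$ be the sum of all submodules isomorphic to $S_i$. As $\Ext^1(S_i,S_i)=0$, the simple $S_i$ is not in the socle of $M/X_0$. Hence $M'=\HH^0(\Phi_i^{-1}u)\cong\HH^0(\Phi_i^{-1}M)\cong\Phi_i^{-1}(M/X_0)$. By \ref{lem:theta}(2), and since $s_ih=h$,
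\[
\mu_{\theta s_i}(M')\leq\mu_\theta(M/X_0)\leq\mu_\theta(M)-\theta(X_0)\leq\theta(M/X_0-h)=\theta s_i(M'-h).
\]
This proves the claim. After finitely many descents, \eqref{eq:three} holds for a nonzero $\theta$ with $\theta(\alpha_i)\leq0$ for all $i\in T$. Step 2 then gives $\theta(M-h)<0\leq\mu_\theta(M)$, a contradiction.

\smallskip
\emph{Step 4: construction of $F$.} Choose $T$-submodules $X_1,\dots,X_r$ of $M$ and $Y_1,\dots,Y_s$ of $E$, one for each class that occurs, including zero. By Step 3, every nonzero linear function on $\bR^T$ is negative on at least one of the rational vectors
\begin{equation}\label{eq:vectors}
[M/X_1]-h,\ \dots,\ [M/X_r]-h,\ -[Y_1],\ \dots,\ -[Y_s].
\end{equation}
So they generate $\bR^T$ as a convex cone. Writing the negative of their sum as a non-negative rational combination of them, we obtain a linear relation between the vectors \eqref{eq:vectors} with strictly positive integer coefficients $m_1,\dots,m_r,n_1,\dots,n_s$. Set
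\[
F=\bigoplus_p(M/X_p)^{\oplus m_p}\oplus\bigoplus_q(E/Y_q)^{\oplus n_q},
\qquad\text{so that}\qquad [F]=\Big(\sum m_p\Big)h+\Big(\sum n_q\Big)[E].
\]
Part (1) is clear, and (2) follows from Step 1. If $F\perp S_i$ with $i\in T$, then the nonzero function $(-,\alpha_i)$ vanishes on all of \eqref{eq:vectors}, which is impossible. This gives (3). Finally, if $N$ is $T$-free then $\Hom(X_p,N)=0$, so $\Ext^1(M/X_p,N)$ embeds in $\Ext^1(M,N)$. The same applies to $E/Y_q$, and (4) follows.
\end{proof}

Part (4) applies at once to the lowest cohomology of the objects of $\cV$. Part (3) is what lets us reach the higher cohomology.

\begin{prop}\label{prop:top}
Let $c\geq0$, and suppose in addition that
\begin{enumerate}
\item[(i)] $\Hom(\cU,\cV[l])=0$ for $0\leq l\leq c$, and $\Hom(u\oplus E,\cV[c+1])=0$;
\item[(ii)] each $j\notin J$ either has $(E,\alpha_j)<0$, or lies outside the support of $\HH^0u\oplus E$.
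\end{enumerate}
Then, after applying an $E$-admissible element of $\Br_J$, there is a module $E^+$ such that
\begin{enumerate}
\item $E^+$ is a direct sum of quotients of $\HH^0u$ and of $E$, with $\HH^0u\oplus E$ as a summand;
\item $[E^+]$ and $[E^+]-[E]$ are antidominant;
\item $E^+\perp\HH^lv$ for all $v\in\cV$ and all $l\leq c$.
\end{enumerate}
\end{prop}
\begin{proof}
Take $T$ and $\beta$ from \ref{prop:key}. Apply $\beta$, and then use \ref{lem:raise}(2) to make $\cV$ $T$-free. Hypotheses (i) and (ii) are unaffected. Let $M$ and $F$ be as in \ref{prop:key}, and put $E^+=F\oplus E^{\oplus n}$. Then (1) holds. A module pairs non-positively with $\alpha_j$ whenever $j$ is outside its support, so (2) holds for $n\gg0$ by (ii) and \ref{prop:key}(2).

By (i) and \ref{lem:coh}(1), $\Ext^1(M\oplus E,\HH^lv)=0$ for all $v\in\cV$ and $l\leq c$. Thus \ref{prop:key}(4) and \ref{lem:orth} show that
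\begin{equation}\label{eq:free}
E^+\perp\HH^lv\quad\text{whenever $v\in\cV$, $l\leq c$ and $\HH^lv$ is $T$-free.}
\end{equation}
It remains to make all these modules $T$-free. Suppose that they are not. Let $l$ be the least degree in which this fails, so $1\leq l\leq c$, and choose $S_i\hookrightarrow\HH^lv_0$ with $i\in T$ and $v_0\in\cV$.

By \eqref{eq:free}, $M\oplus E\perp\HH^{l-1}v_0$, so \ref{lem:coh}(2) gives $\Hom(M\oplus E,\HH^lv_0)=0$. Hence $\Hom(F,S_i)=0$. But $(F,\alpha_i)=0$ and $F\not\perp S_i$, so \eqref{eq:CB} forces $S_i$ to lie in the socle of $F$. Using \eqref{eq:free} again,
\begin{equation}\label{eq:notop}
\Hom(\HH^mv,S_i)=0\quad\text{for all $v\in\cV$ and all $m<l$.}
\end{equation}
We can now use \ref{lem:coh}(2) with $L=S_i$ and $y=v_0$. By (i), it shows that $S_i$ is not in the top of $\HH^0u'$ for any $u'\in\cU$. Thus $\Phi_i$ is $E$-admissible.

By \eqref{eq:notop}, $\Phi_i(\HH^mv)$ is a module for each $m<l$. It is $T$-free, because for $j\in T$ the object $\Phi_i^{-1}S_j$ is either a $T$-module or $S_i[1]$. Since $\Phi_i$ preserves $\cC^{\geq l}$, it follows that $\HH^m(\Phi_iv)\cong\Phi_i(\HH^mv)$ for $m<l$, and $\tau_{\geq l}(\Phi_iv)\cong\Phi_i(\tau_{\geq l}v)$.

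So applying $\Phi_i$ keeps all cohomology in degrees below $l$ $T$-free, and it is a raising of the class $(\tau_{\geq l}\cV)[l]$. In particular $\cV$ is still $T$-free, so \ref{prop:key} supplies a new $F$ and the argument can be repeated. By \ref{lem:raise}(1), the value of $l$ increases after finitely many repetitions. Eventually all $\HH^lv$ with $l\leq c$ are $T$-free, and (3) is \eqref{eq:free}.
\end{proof}

\subsection{Main Results}
Theorem \ref{intro:main} is the case $x=y$ of the following.

\begin{thm}\label{thm:main}
For $x\in\cC^{\leq b}$ and $y\in\cC^{\geq a}$, the following are equivalent.
\begin{enumerate}
\item $\Hom^{<0}(x,y)=0$.
\item There is $\beta\in\Br$ such that $\HH^k(\beta x)\perp\HH^l(\beta y)$ whenever $k-l\geq2$, and such that $\Hom(\HH^k(\beta x),\HH^{k-1}(\beta y))=0$ for all $k$.
\end{enumerate}
Moreover $\beta$ can be chosen so that $\beta x\in\cC^{\leq b}$ and $\beta y\in\cC^{\geq a}$, and so that for each $k\geq a+2$ the module $\HH^k(\beta x)$ is a summand of an antidominant module $E^k$ with $E^k\perp\HH^l(\beta y)$ for all $l\leq k-2$.
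\end{thm}
\begin{proof}
(2)$\Rightarrow$(1) is \ref{lem:coh}(4). Assume (1), and put $E^m=0$ for $m>b$. We show by descending induction on $k\geq a+1$ that, after applying an element of $\Br$ which keeps $x\in\cC^{\leq b}$ and $y\in\cC^{\geq a}$, there are antidominant modules $E^m$ for $m>k$ such that
\begin{enumerate}
\item[(a)] $\HH^mx\oplus E^{m+1}$ is a summand of $E^m$, and $[E^m]-[E^{m+1}]$ is antidominant;
\item[(b)] $\Hom^{<0}(E^m[-m],y)=0$;
\item[(c)] $\Hom^{<0}(\tau_{\leq k}x,y)=0$.
\end{enumerate}
This is trivial for $k\geq b$. Suppose that it holds for some $k$ with $a+2\leq k\leq b$, and set
\[
u=(\tau_{\leq k}x)[k],\quad E=E^{k+1},\quad \cU=\{u,E\},\quad \cV=\{y[a]\},\quad J=\{j\mid(E,\alpha_j)=0\}.
\]
With $c=k-a-2$, hypothesis (i) of \ref{prop:top} follows from (b) and (c), and (ii) holds since $E$ is antidominant. Apply the resulting element of $\Br_J$, and put $E^k=E^+$.

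We check first that the earlier data survive. For $m>k$, both $\HH^mx$ and $E^m$ are summands of $E$, so they are sent to modules. Since also $\tau_{\leq k}x$ stays in $\cC^{\leq k}$, the images of $\tau_{\leq k}x$ and $\HH^mx$ are the corresponding truncation and cohomology of the new $x$. For $j\in J$, (a) gives $0=(E,\alpha_j)\leq(E^m,\alpha_j)\leq0$, so the class of $E^m$ is unchanged. Hence (a) and (b) still hold for $m>k$, and so does (c).

Condition (a) for $m=k$ is part of \ref{prop:top}, which also gives $E^k\perp\HH^ly$ for $l\leq k-2$. We may therefore apply \ref{lem:coh}(3) to $\tau_{\leq k}x$ and to $E[-k]$. This yields (c) for $k-1$, together with $\Hom(\HH^kx\oplus E,\HH^{k-1}y)=0$. By \ref{prop:top}(1) it follows that $\Hom(E^k,\HH^{k-1}y)=0$, and then \ref{lem:coh}(4) gives (b) for $m=k$. This completes the induction.

At the end, let $m\geq a+2$ and $l\leq m-2$. By (b) and \ref{lem:coh}(1), $\Ext^1(E^m,\HH^ly)=0$. Since $E^m$ is antidominant, $E^m\perp\HH^ly$ by \ref{lem:orth}, and so $\HH^mx\perp\HH^ly$. If $m<a+2$ and $l\leq m-2$, then $\HH^ly=0$. This proves all the orthogonality statements. The vanishing of $\Hom(\HH^kx,\HH^{k-1}y)$ follows by applying \ref{lem:coh}(3) successively to $\tau_{\leq b}x$, $\tau_{\leq b-1}x$, and so on.
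\end{proof}

\begin{rem}
If $\Gamma$ is Dynkin then antidominant modules are zero. Taking $y=x$ gives $\beta x\in[a,a+1]$, and one use of \ref{lem:raise}(2) with $T=I$ leaves a shifted module. Up to the shift, this is the theorem of \cite{HW} for the minimal resolution. In the other direction, \ref{thm:main} remains true when $\cA$ has infinitely many simples, since we can work in the subcategory generated by those that occur in $x$ and $y$.
\end{rem}

\subsection{Algebraic Corollaries}

\begin{cor}\label{cor:all}
Every nonzero $x\in\cC$ satisfies $n(x)\leq r(x)\leq n(x)+1$.
\end{cor}
\begin{proof}
Put $n=n(x)$. For any $\beta$, filtering by cohomology shows that $\Ext^{k-l-n}(\HH^k\beta x,\HH^l\beta x)\neq0$ for some $k,l$, and then $k-l\geq n$. The upper bound is \ref{thm:main} with $y=x[-n]$.
\end{proof}

\begin{cor}\label{cor:lorentz}
Suppose that any two disjoint non-Dynkin subgraphs of $\Gamma$ are joined by an edge. If $x$ is indecomposable and $\Hom^{<0}(x,x)=0$, then for some $\beta\in\Br$ either $\beta x\in[a,a+2]$ for some $a$, or all cohomology of $\beta x$ is supported on one extended Dynkin subgraph.
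\end{cor}
\begin{proof}
Apply an element of $\Br$ so that $x\in[a,b]$ with $b-a$ as small as possible, and then apply \ref{thm:main}. Suppose that $b-a\geq3$. The support of $\HH^ax$ is not Dynkin, since otherwise \ref{lem:raise}(2) would make $\HH^ax$ zero. Let $K$ be a non-Dynkin component of it.

Let $k\geq a+2$. Then $(E^k,\alpha_i)=0$ for $i\in K$ by \ref{lem:orth}, so $\supp E^k$ misses $\partial K$ by \ref{lem:vinberg}(1). Every component of the support of an antidominant module is non-Dynkin, so the hypothesis gives $\supp E^k\subseteq K$. As $E^b\neq0$, it follows from \ref{lem:vinberg}(2) that $K$ is extended Dynkin, and so $\supp E^b=K$.

Thus $(E^b,\alpha_j)<0$ for $j\in\partial K$, and by \ref{lem:orth} the support of $\HH^lx$ misses $\partial K$ for $l\leq b-2$. Since $b-2\geq a+1$, no cohomology of $x$ meets $\partial K$. The simples in $K$ are orthogonal to those outside $K\cup\partial K$, so $x$ splits accordingly. Being indecomposable, it is supported on $K$.
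\end{proof}

Two disjoint non-Dynkin subgraphs with no edge between them give a plane on which the form is negative semidefinite. So the hypothesis holds whenever the form has signature $(|I|-1,1)$.

\section{Classification of \textnormal{t}-Structures}

Theorem \ref{thm:main} treats finitely many objects at a time, and the braid depends on them. A heart of infinite length requires a single braid that works for all of its objects, and this section constructs one. Throughout, $\cH$ is the heart of a bounded t-structure on $\cC$, with aisles $\cH^{\leq n}$ and $\cH^{\geq n}$. Recall that $x\in\cH^{\leq0}$ if and only if $\Hom^{<0}(x,\cH)=0$, and that $x\in\cH^{\geq0}$ if and only if $\Hom^{<0}(\cH,x)=0$. As there are finitely many $S_i$ and each has bounded $\cH$-cohomology, $\cH\subseteq[a,b]$ for some $a\leq b$; see \cite[\S4.1]{HW}.

\subsection{Two Properties of Hearts}

\begin{lem}\label{lem:connect}
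Let $\Gamma$ be connected. There are no vertices $j,j'$ and integer $e$ such that, in the cohomology of all objects of $\cH$, the factor $S_j$ occurs only in degrees $\leq e$ and the factor $S_{j'}$ only in degrees $\geq e+1$.
\end{lem}
\begin{proof}
There is a module $L$ with socle $S_j$ and with $j'\in\supp L$. Indeed, start with $S_j$, and follow a path without repeated vertices from $j$ to $j'$. The next simple along the path pairs negatively with the module built so far. So there is a non-split extension with that simple as quotient, and it has the same socle.

Consider the triangle $L'\to L\to L''$ with $L'\in\cH^{\leq-e-1}$ and $L''\in\cH^{\geq-e}$. If $j,j',e$ were as stated, then $j\notin\supp\HH^0L'$ and $j'\notin\supp\HH^0L''$. The first forces $\HH^0L'\to L$ to be zero. Then $L$ embeds in $\HH^0L''$, contradicting the second.
\end{proof}

\begin{lem}\label{lem:imaginary}
If $\Gamma$ is not Dynkin, then $\cH$ contains a nonzero object $z$ with $(z,z)\leq0$.
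\end{lem}
\begin{proof}
Suppose that $(z,z)>0$ for all nonzero $z\in\cH$. We will show that $\cH$ has finite length. Its simples then form a basis of $\bZ^I$ in which distinct elements pair non-positively. Taking absolute values of coordinates in this basis gives $(v,v)\geq(|v|,|v|)>0$ for $0\neq v\in\bZ^I$, so $\Gamma$ is Dynkin.

We prove that every Serre subcategory $\cS\subseteq\cH$ has finite length, by induction on the dimension of the span $W\subseteq\bR^I$ of its classes. Assume that $\cS\neq0$. Let $V$ be the quotient of $W$ by the radical of the form on $W$. The classes of objects generate a lattice in $V$. They satisfy no nontrivial linear relation with non-negative coefficients, because such a relation could be taken integral and would give $z\neq0$ with $(z,z)=0$. So the convex cone they generate is not all of $V$, and neither is its closure $C$.

The form is non-negative on $C$. It is positive definite on the subspace $V_0=C\cap-C$. Indeed, if $v\in V_0$ is isotropic, then $(w+tv,w+tv)\geq0$ for all $w\in C$ and $t\in\bR$, so $(v,C)=0$ and $v=0$. Choose a linear function $\lambda$ that vanishes on $V_0$ and is positive on $C\setminus V_0$. Then $\cS_0=\{y\in\cS\mid\lambda(y)=0\}$ is a Serre subcategory with smaller span, so it has finite length.

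\smallskip
\emph{Claim 1: for fixed $y\in\cS$, the quotients and subobjects of $y$ lying in $\cS_0$ have bounded length.} The simples of $\cS_0$ give lattice vectors in $V_0$ of square at most $2$. Distinct simples pair non-positively, so they give distinct vectors, and thus there are finitely many. No convex combination of these vectors vanishes, so there is $\kappa>0$ with $(q,q)\geq\kappa\len(q)^2$ for all $q\in\cS_0$. If $q$ is a quotient of $y$, then
\[
\kappa\len(q)^2\leq2\dim\End(q)\leq2\dim\Hom(y,q)\leq2\len(q)\max_s\dim\Hom(y,s),
\]
where $s$ runs over the simples of $\cS_0$. This bounds $\len(q)$, and the case of subobjects is dual.

\smallskip
\emph{Claim 2: there is $\varepsilon>0$ such that $\lambda(y)\geq\varepsilon$ for all $y\in\cS\setminus\cS_0$.} The set of $v\in C$ with $\lambda(v)\leq1$ and $(v,v)\leq2$ is bounded, since a limiting direction would be a nonzero vector in $V_0$ of non-positive square. So it contains finitely many lattice points, and by \eqref{eq:CB} some $\varepsilon$ works for all $y$ with $\End(y)=\bC$.

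For general $y\notin\cS_0$, let $y'$ be the kernel of a quotient in $\cS_0$ of maximal length. Then $y'\neq0$, and $y'$ has no nonzero quotient in $\cS_0$. Choose a nonzero quotient $q$ of $y'$ with $\dim\End(q)$ minimal. If $q$ had a nonzero non-invertible endomorphism, with image $q'$, then composing with $q\twoheadrightarrow q'\hookrightarrow q$ would embed $\End(q')$ in $\End(q)$ as a subspace missing the identity. So $\End(q)=\bC$, and $\lambda(y)\geq\lambda(q)\geq\varepsilon$.

\smallskip
By Claim 2, in any ascending or descending chain of subobjects of an object of $\cS$, all but finitely many factors lie in $\cS_0$. By Claim 1, the chain stabilises.
\end{proof}

\subsection{Main Results}
If $\cH\subseteq[a,b]$ with $a<b$, then $(\cH[b],\cH[a])$ is a bound. Unless another bound is specified, admissibility now refers to this one. For admissible $\gamma$, set
\[
J^-(\gamma)=\bigcup_{y\in\cH}\supp\HH^a(\gamma y),\qquad J^+(\gamma)=\bigcup_{y\in\cH}\supp\HH^b(\gamma y).
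\]

\begin{lem}\label{lem:boundary}
Put $J=J^-(1)$, and suppose that $J^-(\gamma)=J$ for all admissible $\gamma\in\Br_J$. Then $\supp\HH^mx$ misses $\partial J$, for all $x\in\cH$ and all $m\geq a+2$.
\end{lem}
\begin{proof}
Write $I'=I\setminus\partial J=J\sqcup J'$. There are no edges between $J$ and $J'$, so each $\gamma\in\Br_{I'}$ is a product $\gamma''\gamma'$ with $\gamma'\in\Br_J$ and $\gamma''\in\Br_{J'}$. The multiplicities in the cohomology of $\gamma'y$ agree with those of $\gamma y$ on $J$, and with those of $y$ off $J$. So if $\gamma$ is admissible then so is $\gamma'$, and
\begin{equation}\label{eq:sandwich}
J\subseteq J^-(\gamma)\subseteq I'\quad\text{for all admissible }\gamma\in\Br_{I'}.
\end{equation}

Suppose that the lemma fails. Consider all $x\in\cH^{\leq0}$ such that $\supp\HH^mx$ meets $\partial J$ for some $m\geq a+2$, together with all admissible $\gamma\in\Br_{I'}$. Choose $x$ and $\gamma$ so that the highest degree $k$ of the cohomology of $\gamma x$ is minimal, and apply $\gamma$. Then $a+2\leq k\leq b$. We use \ref{prop:key} and \ref{prop:top} for the subset $I'$, with
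\[
u=x[k],\qquad E=0,\qquad \cU=\cH[b]\cup\{u\},\qquad\cV=\cH[a].
\]

Suppose first that $\HH^kx$ is supported on $I'$. Then \ref{prop:top} applies with $c=k-a-2$, so we can arrange that $\HH^kx\perp\HH^ly$ for all $y\in\cH$ and $l\leq k-2$. By \ref{lem:coh}(3), $\tau_{<k}x\in\cH^{\leq0}$. This object still has a factor from $\partial J$ in a degree $\geq a+2$, contradicting the minimality of $k$.

Hence $\supp\HH^kx$ contains some $j\in\partial J$. Apply \ref{prop:key} and \ref{lem:raise}(2), to obtain a module $F$ with $j\in\supp F$. For $y\in\cH$, \ref{lem:coh}(1) gives $\Ext^1(\HH^kx,\HH^ay)=0$, and so $\Ext^1(F,\HH^ay)=0$. By \ref{lem:orth} and \eqref{eq:sandwich}, $(F,\alpha_i)=0$ for all $i\in J$. Let $K$ be a component of $J$ adjacent to $j$. Then $K$ is Dynkin by \ref{lem:vinberg}(1), so by \ref{lem:raise}(2) we can make every $\HH^ay$ $K$-free. Since $\supp\HH^ay$ misses $\partial K\subseteq\partial J$, the module $\HH^ay$ is the direct sum of a $K$-module and a module supported off $K$. So its support now misses $K$, contradicting \eqref{eq:sandwich}.
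\end{proof}

\begin{thm}\label{thm:hearts}
Let $\Gamma$ be connected and wild, and let $\cH$ be the heart of a bounded t-structure on $\cC$. Then $\beta\cH[n]\subseteq[-1,1]$ for some $\beta\in\Br$ and $n\in\bZ$. The heart $\beta\cH[n]$ is obtained from $\cA$ by two tilts at torsion pairs.
\end{thm}
\begin{proof}
Apply an element of $\Br$ so that $\cH\subseteq[a,b]$ with $b-a$ as small as possible, and suppose that $b-a\geq3$. By minimality, $J^\pm(\gamma)\neq\emptyset$ for all admissible $\gamma$.

\smallskip
\emph{Step 1: $J^-(\gamma)=J^+(\gamma)=I$ for all admissible $\gamma$.} By duality it suffices to treat $J^-$. Apply an admissible element for which $J=J^-$ has the fewest vertices, and suppose that $J\neq I$. Elements of $\Br_J$ cannot add vertices to $J^-$, so \ref{lem:boundary} applies. Choose $j\in\partial J$. Then $S_j$ occurs in the cohomology of $\cH$ only in degrees $\leq a+1$, and this stays true under $\Br_{I\setminus\{j\}}$. In particular $j\notin J^+$.

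Now apply an admissible element of $\Br_{I\setminus\{j\}}$ for which $J^+$ has the fewest vertices. As $\Br_{J^+}\subseteq\Br_{I\setminus\{j\}}$, the dual of \ref{lem:boundary} applies. So for $j'\in\partial J^+$, the simple $S_{j'}$ occurs only in degrees $\geq b-1\geq a+2$. This contradicts \ref{lem:connect}.

\smallskip
\emph{Step 2: any $z\in\cH$ is moved into $\cA[-a-1]$ by some admissible element.} Suppose that $z\in[a,k]$ with $k\geq a+2$. Apply \ref{prop:key} and \ref{lem:raise}(2) to the bound $(\cH[b]\cup\{z[k]\},\cH[a])$, with $u=z[k]$, $E=0$ and $J=I$. For all $y\in\cH$ we have $\Ext^1(\HH^kz,\HH^ay)=0$ by \ref{lem:coh}(1), and so $\Ext^1(F,\HH^ay)=0$. By \ref{lem:orth} and Step 1, $(F,\alpha_i)=0$ for every $i\in I$. Since $\Gamma$ is wild, $F=0$ by \ref{lem:vinberg}(2), and hence $\HH^kz=0$. Repeating this, we arrive at $z\in[a,a+1]$.

Next use the dual argument for the bound $(\cH[b]\cup\{z[a+1]\},\cH[a])$ and the object $z[a]$. Since $\Ext^1(\HH^by,\HH^az)=0$ for all $y\in\cH$, and $J^+=I$, it makes $\HH^az$ zero while keeping $z\in[a,a+1]$.

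\smallskip
\emph{Step 3: the contradiction.} Take $z$ from \ref{lem:imaginary}. Since $a+1\leq b-2$, Step 2 shows that after applying an admissible element there is a module $N$ with
\begin{equation}\label{eq:N}
N\neq0,\qquad(N,N)\leq0,\qquad N[2-b]\in\cH^{\geq0}.
\end{equation}
Choose the admissible element and $N$ so that the length of $N$ is minimal. We claim that $N$ is antidominant. Suppose that $(N,\alpha_i)>0$, so that there is no loop at $i$.

If $S_i$ is in the top of $\HH^by$ for some $y\in\cH$, then it is not in the socle of $N$ or of any $\HH^ay'$ with $y'\in\cH$, because $\HH^by$ has no nonzero maps to these modules. So $\Phi_i^{-1}$ is admissible and sends $N$ to a shorter module, a contradiction.

Otherwise $\Phi_i$ is admissible, and $\Hom(\cH,S_i[p])=0$ for all $p\leq-b$, which says that $S_i[1-b]\in\cH^{\geq0}$. If $\Hom(N,S_i)=0$, then $\Phi_i$ sends $N$ to a shorter module. If not, let $N'$ be the kernel of a surjection $N\to S_i$. It is nonzero since $(N,N)\leq0$, and $(N',N')=(N,N)-2(N,\alpha_i)+2\leq0$. The triangle $S_i[-1]\to N'\to N$ shows that $N'[2-b]\in\cH^{\geq0}$. Either way minimality is contradicted, and the claim follows.

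By \eqref{eq:N} and \ref{lem:coh}(1), $\Ext^1(\HH^by,N)=0$ for all $y\in\cH$, and so $\Ext^1(N,\HH^by)=0$ by Serre duality. By \ref{lem:orth} and Step 1, $(N,\alpha_i)=0$ for every $i\in I$. Then $N=0$ by \ref{lem:vinberg}(2), which is absurd. Hence $b-a\leq2$, and after a shift $\cH\subseteq[-1,1]$.

\smallskip
For the last statement, let $(\cT,\cF)$ be the torsion pair in $\cA$ whose torsion class is generated by the modules $\HH^1y$, $y\in\cH$. Since $\Hom^{<0}(\cH,\cH)=0$, every $\HH^{-1}y$ lies in $\cF$. Let $\cB=\langle\cF,\cT[-1]\rangle$ be the tilted heart \cite{HRS}, where the brackets denote extension closure. For $y\in\cH$ we have $(\HH^1y)[-1]\in\cB$, $\HH^0y\in\langle\cB[1],\cB\rangle$ and $(\HH^{-1}y)[1]\in\cB[1]$. So $\cH\subseteq\langle\cB[1],\cB\rangle$, and any bounded heart with this property is a tilt of $\cB$ \cite[Lemma 1.1.2]{P}.
\end{proof}

\section{Further Remarks}\label{sec:examples}

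One graph is enough to show that the results above are sharp. Let $\cC$ be the category of example (3) in the introduction, for
\[
\Gamma\colon\quad 1=\!=2-\!\!\!-\,3=\!=4-\!\!\!-\,5=\!=6,
\]
in which $K_1=\{1,2\}$, $K_2=\{3,4\}$ and $K_3=\{5,6\}$ carry double edges. Write $x_t$ for the sum of the two simples in $K_t$. We first observe that
\begin{equation}\label{eq:pinned}
\HH^0(\beta x_t)\neq0\quad\text{for all }\beta\in\Br\text{ and }t=1,2,3.
\end{equation}
Indeed, by (T1) each $\Phi_i^{\pm1}$ lowers the Loewy length of $\HH^0$ by at most one. The preprojective algebra of $K_t$ is infinite dimensional, so its quotients by powers of the arrow ideal have unbounded Loewy length. Given $\beta$, there is thus a module $L$ supported on $K_t$ with $\HH^0(\beta L)\neq0$. As $L$ is filtered by summands of $x_t$, \eqref{eq:pinned} follows.

\begin{exa}
The object $x=x_1\oplus x_2[1]$ has no negative self-extensions. Suppose that the cohomology modules of some $\beta x$ were pairwise orthogonal. Each of its four indecomposable summands would then be a shifted module. Since $K_1\cup K_2$ is connected, all four would lie in the same degree, contradicting \eqref{eq:pinned}. So the condition $|k-l|\geq2$ in \ref{intro:main} cannot be replaced by $k\neq l$. Here $r(x)=n(x)+1$, whereas $r=n$ for any nonzero module, so both bounds in \ref{cor:all} are attained.
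\end{exa}

\begin{exa}
Let $\cT$ and $\cF$ consist of the modules supported on $K_1$ and on $K_3$ respectively, so that $\cT\perp\cF$. Tilting $\cA$ at the torsion class $\cT$ gives a heart $\cB\subseteq[0,1]$ that contains $\cT[-1]$ and $\cF$.

The class $\cF$ is torsion-free in $\cB$. To see this, take $y\in\cB$, and let $q$ be the largest quotient of $\HH^0y$ in $\cF$. As $\HH^1y\perp q$, the quotient map extends to $y\to q$. Its fibre has cohomology $\ker(\HH^0y\to q)$ and $\HH^1y$, so it lies in $\cB$ and has no nonzero maps to $\cF$.

Tilting again gives a heart $\cH$ containing $x_1[-1]$ and $x_3[1]$. By \eqref{eq:pinned}, every $\beta\cH$ has cohomology in both degree $1$ and degree $-1$. So $\cH$ is not a single tilt of any shift of any $\beta\cA$, and \ref{thm:hearts} cannot be improved.
\end{exa}

\begin{exa}
For every $n\geq0$ the object $x_1\oplus x_3[n]$ has no negative self-extensions, and by \eqref{eq:pinned} each of its images under $\Br$ has cohomology in degrees $0$ and $-n$. Thus the number of degrees spanned in \ref{intro:main} cannot be bounded. If $n\geq3$, then \ref{thm:hearts} shows that this object lies in the heart of no bounded t-structure.
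\end{exa}

\end{document}
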